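\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Large Sets with Multiplicity by Repeated Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large set of Steiner quadruple systems with multiplicity $\mu$ is a family of such systems
which covers every quadruple exactly $\mu$ times. Etzion and Zhou proved that such a family of order $n$,
together with a suitable perpendicular array, yields one of every order $2^m n$.
We give a short proof by induction. The array is needed only to reach order $2n$,
where the resulting large set splits along two halves of the point set.
We show that every large set which splits in this way can be doubled to another one which splits.
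\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Steiner quadruple system} SQS$(n)$ is a collection of quadruples (\emph{blocks})
from a set of $n \geq 4$ \emph{points}, such that every triple of points lies in a unique block.
A \emph{large set with multiplicity} $\mu \geq 1$, written LS$(3,4,n;\mu)$, is a family of SQS$(n)$
on a common point set, repetitions allowed, in which every quadruple occurs exactly $\mu$ times.
Counting the blocks through a fixed triple shows that the family has $\mu(n-3)$ members.
Also, $n$ is even, since each pair lies in $(n-2)/2$ blocks of an SQS$(n)$.

For $\mu=1$, Keevash~\cite{Kee18} established existence for all sufficiently large admissible orders
by probabilistic methods. Explicit families of pairwise disjoint systems were found by
Lindner~\cite{Lin77,Lin85}, by Etzion and Hartman~\cite{EtHa91}, and by Etzion and Zhou~\cite{EtZh20}.
For $\mu \geq 2$, Etzion~\cite{Etz96} obtained an LS$(3,4,2^r;\mu)$ for all $r \geq 3$.
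The main theorem of Etzion and Zhou in~\cite[Theorem 18]{EZ} says that an LS$(3,4,n;\mu)$ and a perpendicular array
PA$_\gamma(2,n,n)$, with $\mu=(n-1)\gamma/2$, give an LS$(3,4,2^m n;\mu)$ for all $m \geq 0$.
Their proof, the only one we know of, has three constructions: for $m=1$, for $m=2$, and for $m \geq 3$.
They do not iterate the second one, since this would call for a new perpendicular array.
Instead, following~\cite{EtHa91}, they assemble copies of it along the blocks of $2^m-1$ Boolean quadruple systems.

Our goal is a simpler proof of the same theorem. It rests on two observations.
The first is that the passage from order $2n$ to order $4n$ needs only one property of the large set
of order $2n$, which we call being \emph{split}, and that this property is inherited.
Hence the theorem follows by induction, and the construction for $m \geq 3$ is not needed.
The second is that, within this passage, all the quadruples which meet four parts can be sorted by the single symmetric
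sum $a+b+c+d$. This gives a partition which does not depend on $\mu$, whereas \cite[Section 5]{EZ} has to balance two overlapping families.

The building blocks are known. Our starting case is the doubling theorem of~\cite[Theorem 16]{EZ}, which combines a
variant~\cite{Etz96} of Lindner's doubling~\cite{Lin77} with the folklore doubling by one-factorizations.
Our inductive step is a modification of the quadrupling in~\cite[Section 5]{EZ},
whose use of the three pairings of four parts goes back to~\cite{Lin85,EtHa91}.
Everything that is needed is proved below.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:start} gives a split large set of order $2n$.
Section~\ref{sec:main} gives the inductive step and the main theorem.
Section~\ref{sec:conclusion} closes with an example and two problems.

\section{Preliminaries}
\label{sec:prelim}

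This section introduces the three notions used in the proof.
Throughout, $Y$ and $Z$ are disjoint sets of the same even size $n \geq 4$, called the \emph{halves}.
A quadruple has \emph{configuration} $(i,j)$ if it has $i$ points in $Y$ and $j$ points in $Z$.

\subsection{One-Factorizations and Links}

A \emph{one-factorization} on an $n$-set is a partition of its pairs into $n-1$ perfect matchings, called
\emph{one-factors}. It is classical that one exists for every even $n$~\cite{Wal97}.

A \emph{link} between $Y$ and $Z$ is a set of quadruples of configuration $(2,2)$ which covers
exactly once every triple that meets both halves. Thus an SQS on $Y$, an SQS on $Z$, and a link
together form an SQS on $Y \cup Z$. For sets of pairs $E$ on $Y$ and $E'$ on $Z$, we write
$E \times E' = \{ e \cup e' : e \in E,\ e' \in E' \}$.

\begin{lemma}
\label{lem:link}
If $E_1,\ldots,E_{n-1}$ and $E'_1,\ldots,E'_{n-1}$ are one-factorizations on $Y$ and on $Z$, listed in any order,
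then $\bigcup_r E_r \times E'_r$ is a link.
\end{lemma}
\begin{proof}
A pair in $Y$ lies in a unique $E_r$, and a point of $Z$ lies in a unique pair of $E'_r$.
The same holds with the halves exchanged.
\end{proof}

\subsection{Perpendicular Arrays}

A \emph{perpendicular array} PA$_\gamma(2,n,n)$ is a list of $\gamma\binom{n}{2}$ bijections $\pi : Y \to Z$,
its \emph{rows}, such that for all pairs $e \subset Y$ and $e' \subset Z$ exactly $\gamma$ rows satisfy $\pi(e)=e'$.
(In matrix form, $Y$ is the set of columns and $Z$ is the set of symbols.)
With $\mu=(n-1)\gamma/2$, the number of rows is $\mu n$.

\begin{lemma}
\label{lem:PA}
For all $y \in Y$ and $z \in Z$, exactly $\mu$ rows satisfy $\pi(y)=z$.
\end{lemma}
\begin{proof}
Fix $z$ and let $N(y)$ be the number of these rows. As $z$ lies in $n-1$ pairs of $Z$, we have
$N(y)+N(y')=(n-1)\gamma=2\mu$ whenever $y \neq y'$. These equations, for any three points of $Y$, force all three values to be $\mu$.
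\end{proof}

\subsection{Split Large Sets}

An LS$(3,4,2n;\mu)$ on $Y \cup Z$ is \emph{split} if it consists of the following systems.
\begin{description}
\item[Type A:] $\mu n$ systems which have no block inside a half.
\item[Type B:] $\mu(n-3)$ systems, each the union of an SQS on $Y$, an SQS on $Z$, and a link.
\end{description}

\section{The Initial Construction (Doubling)}
\label{sec:start}

In this section we reprove the doubling theorem of~\cite{EZ} and record that its output is split.
This is the only place where the perpendicular array is used.

\begin{theorem}
\label{thm:start}
Given an LS$(3,4,n;\mu)$ and a PA$_\gamma(2,n,n)$ with $\mu=(n-1)\gamma/2$, there is a split LS$(3,4,2n;\mu)$.
\end{theorem}
\begin{proof}
\textbf{Type A.} Fix an SQS$(n)$ on each half. For a triple $T$ inside a half, let $d(T)$ be the point
which completes $T$ to a block of the fixed system. Regard each row $\pi$ as an involution of $Y \cup Z$ which exchanges the halves, and put
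$$
A_\pi = \{ T \cup \{\pi(d(T))\} : T \text{ a triple inside a half} \} \ \cup\ \{ e \cup \pi(e) : e \text{ a pair in } Y \}.
$$
A triple inside a half lies in exactly one block of $A_\pi$. Any other triple has the form $\{a,b,\pi(c)\}$,
where $a,b,c$ are in the same half and $a \neq b$. If $c \in \{a,b\}$, its only block is $\{a,b,\pi(a),\pi(b)\}$.
Otherwise its only block is $\{a,b,x,\pi(c)\}$, where $x=d(\{a,b,c\})$. So the $A_\pi$ are $\mu n$ systems of Type A.
They cover each quadruple of configuration $(2,2)$ exactly $\gamma$ times.
A quadruple $T \cup \{w\}$, with $T$ in one half and $w$ in the other, lies in $A_\pi$ if and only if $\pi(d(T))=w$.
By Lemma~\ref{lem:PA} it is covered $\mu$ times.

\textbf{Type B.} Take one-factorizations $(E_r)$ on $Y$ and $(E'_r)$ on $Z$, indexed by $\Z_{n-1}$.
The $n-1$ links $\bigcup_r E_r \times E'_{r+h}$, $h \in \Z_{n-1}$, partition the quadruples of configuration $(2,2)$.
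The given large set has $\mu(n-3)=(\mu-\gamma)(n-1)$ members. Copy it onto both halves, and join the two copies of
each member by one of these links, using every link $\mu-\gamma$ times.
The resulting systems of Type B cover each quadruple inside a half $\mu$ times,
and each quadruple of configuration $(2,2)$ the missing $\mu-\gamma$ times.
\end{proof}

\section{LS$(3,4,2^m n;\mu)$, for $m \geq 0$}
\label{sec:main}

In this section we prove the inductive step, and deduce from it the theorem of Etzion and Zhou.

\begin{theorem}
\label{thm:step}
Given a split LS$(3,4,2n;\mu)$, there is a split LS$(3,4,4n;\mu)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 18]{EZ}}]
\label{thm:main}
Given an LS$(3,4,n;\mu)$ and a PA$_\gamma(2,n,n)$ with $\mu=(n-1)\gamma/2$, there is an LS$(3,4,2^m n;\mu)$ for every $m \geq 0$.
\end{theorem}

The new point set is the union of four \emph{parts} $X_p=\Z_n \times \{p\}$, $0 \leq p \leq 3$.
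For $i \in \{1,2,3\}$, the letters $j<k$ always denote the other two elements of $\{1,2,3\}$.
Thus $i$ selects one of the three ways to pair the parts, namely $X_0 \cup X_i$ and $X_j \cup X_k$.

\subsection{Quadruples Meeting at Least Three Parts}

Fix a one-factorization $F_1,\ldots,F_{n-1}$ on $\Z_n$. For $p<q$, let $F_r^{pq}$ be the union of the copies of $F_r$ on $X_p$ and on $X_q$, and let
$$
M_t^{pq} = \{ \{(a,p),(b,q)\} : a+b=t \}, \qquad t \in \Z_n .
$$
These $(n-1)+n$ matchings form a one-factorization on $X_p \cup X_q$. For $i \in \{1,2,3\}$ and $t \in \Z_n$, put
$$
C_{i,t} = \bigl( M_t^{0i} \times M_{i-t}^{jk} \bigr) \ \cup\ \bigcup_{r=1}^{n-1} \bigl( M_{t+r}^{0i} \times F_r^{jk} \bigr)
\ \cup\ \bigcup_{r=1}^{n-1} \bigl( F_r^{0i} \times M_{i-t+r}^{jk} \bigr).
$$
Every one-factor on either side appears once in this formula.
By Lemma~\ref{lem:link}, $C_{i,t}$ is a link between $X_0 \cup X_i$ and $X_j \cup X_k$.
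For $s \in \Z_n$, put
$$
H_s = \{ \{(a,0),(b,1),(c,2),(d,3)\} : a+b+c+d=s \}.
$$
Each $H_s$ covers exactly once every triple that meets three parts, and covers no other triple.
Note that $1,2,3$ are distinct in $\Z_n$, as $n \geq 4$.

\begin{lemma}
\label{lem:partition}
The $3n$ sets $C_{i,t}$ and the $n-3$ sets $H_s$, $s \in \Z_n \setminus \{1,2,3\}$, partition the quadruples which meet at least three parts.
\end{lemma}
\begin{proof}
All the quadruples in these sets meet at least three parts.

The quadruples of $C_{i,t}$ which meet four parts are those of $M_t^{0i} \times M_{i-t}^{jk}$.
As $t$ varies, these products partition $H_i$. Since the $n$ sets $H_s$ partition the quadruples which meet four parts, each of them occurs once.

A quadruple which meets exactly three parts has a pair $e$ in one part, misses a second part, and has a pair $e'$ across the other two.
It can lie in $C_{i,t}$ only for the unique $i$ which pairs the first part with the second.
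The pair $e$ determines $r$, and then exactly one $t$ matches the sum of the first coordinates in $e'$.
\end{proof}

\subsection{The Systems and the Proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:step}}]
Label each half of the given large set by $\Z_n$. For a set $S$ of quadruples on $Y \cup Z$ and for $p<q$, let $S^{pq}$ be
the copy of $S$ obtained by moving $Y$ to $X_p$ and $Z$ to $X_q$.
Give each of the $\mu n$ systems $A$ of Type A a value $t(A) \in \Z_n$, using every value $\mu$ times.
Give each of the $\mu(n-3)$ systems $B$ of Type B a value $s(B) \in \Z_n \setminus \{1,2,3\}$, again using every value $\mu$ times.
Writing $L$ for the link of $B$, define
\begin{align*}
A^*_i &= A^{0i} \cup A^{jk} \cup C_{i,t(A)}, \qquad i=1,2,3, \\
B^* &= B^{01} \cup B^{23} \cup \bigl( L^{02} \cup L^{03} \cup L^{12} \cup L^{13} \cup H_{s(B)} \bigr).
\end{align*}

\emph{These are Steiner quadruple systems.} The set in parentheses is a link between $X_0 \cup X_1$ and $X_2 \cup X_3$.
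Indeed, a triple which meets both of these sets is covered once by the appropriate $L^{pq}$ if it meets two parts,
and once by $H_{s(B)}$ if it meets three. Hence each $A^*_i$ and each $B^*$ consists of two SQS$(2n)$ and a link between them.

\emph{Every quadruple occurs $\mu$ times.} For a quadruple which meets at least three parts this follows from Lemma~\ref{lem:partition},
since every class of that partition is used $\mu$ times. Any other quadruple is a copy of a quadruple on $Y \cup Z$, which lies in $\mu$ old systems.
So it suffices that every block of every old system is copied once to each possible place.
A block which meets both halves is copied once to each of the six sets $X_p \cup X_q$, in either type.
A block inside a half occurs only in Type B. It is copied once to each of $X_0,X_2$ if it lies in $Y$, and once to each of $X_1,X_3$ if it lies in $Z$.

\emph{The new large set is split}, with halves $X_0 \cup X_1$ and $X_2 \cup X_3$.
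The systems $A^*_1$ and $B^*$ are of Type B, and their number is $\mu n+\mu(n-3)=\mu(2n-3)$.
The remaining $\mu \cdot 2n$ systems $A^*_2$ and $A^*_3$ are of Type A.
Indeed, a block of $C_{i,t}$ meets at least three parts, while a block of $A^{0i}$ or $A^{jk}$ meets both of its two parts,
and for $i=2,3$ these parts lie in different halves.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The case $m=0$ is the hypothesis. Theorem~\ref{thm:start} gives a split LS$(3,4,2^m n;\mu)$ for $m=1$,
and Theorem~\ref{thm:step}, with $2^{m-1}n$ in place of $n$, passes from $m$ to $m+1$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

One split large set generates an infinite family with the same multiplicity.
For instance, the LS$(3,4,10;9)$ of~\cite{EZ} and the PA$_2(2,10,10)$ of~\cite{BBE96} give the
LS$(3,4,5 \cdot 2^m;9)$, $m \geq 1$, of~\cite{EZ}.
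Theorem~\ref{thm:step} imposes no relation between $\mu$ and $n$, so it also applies when no suitable perpendicular array exists.

\begin{example}
Let $\mu \geq 2$ and let $Y,Z$ be copies of $\F_4$. For $u \in \F_4 \setminus \{0\}$, let $L_u$ be the link which joins
$\{a,b\} \subset Y$ to $\{c,d\} \subset Z$ when $c+d=u(a+b)$. These three links partition the quadruples of configuration $(2,2)$.
For a fixed $u$, the four systems $A_\pi$ of Section~\ref{sec:start} with $\pi(y)=uy+t$, $t \in \F_4$, cover the configurations $(3,1)$ and $(1,3)$ once
and $L_u$ twice. Choose three integers $0 \leq c_u \leq \mu/2$ whose sum is $\mu$.
Take these four systems $c_u$ times, and the system $\{Y,Z\} \cup L_u$ exactly $\mu-2c_u$ times.
This is a split LS$(3,4,8;\mu)$. Hence Theorem~\ref{thm:step} also recovers the LS$(3,4,2^r;\mu)$, $r \geq 3$, of Etzion~\cite{Etz96}.
\end{example}

Two problems suggest themselves.
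\begin{enumerate}
\item For $\mu \geq 2$, does an LS$(3,4,n;\mu)$ always yield a split LS$(3,4,2n;\mu)$, without a perpendicular array?
\item Find a split LS$(3,4,2n;1)$ for some $n$. By Theorem~\ref{thm:step}, one explicit example would give infinitely many explicit
large sets of Steiner quadruple systems.
\end{enumerate}

\end{document}
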